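\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}

\title{Rotation number criterion for local determination of convex bodies by two X-rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary smooth planar convex body with positive curvature. For almost every pair of directions we prove that the body is locally determined by its two X-rays if and only if the rotation number of an associated circle map is rational. In the irrational case the body shares its X-rays with infinitely many smooth convex bodies. This case has positive measure for every body, and full measure for an ellipse. The proof combines a renormalization with a KAM type argument. It requires no symmetry, and it also covers X-rays from two point sources.
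\end{abstract}

\section{Introduction}

The aim of this paper is to decide when a smooth convex body in the plane can be recovered, locally, from its X-rays in two directions. The X-ray in a direction records the lengths of all chords parallel to it. Exchanging the ends of these chords gives an involution of the boundary, and composing two such involutions gives a circle map. We show that for almost every pair of directions the answer depends only on whether the rotation number of this map is rational. The result has four main features: 1) the body is given in advance, and is neither perturbed nor assumed to be symmetric, 2) in the rational case it is distinguished from all nearby convex bodies, smooth or not, 3) in the irrational case, which always has positive measure, infinitely many smooth convex bodies have the same X-rays, 4) weights are allowed, so that point sources are included.

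The determination of convex bodies by X-rays is a problem of Hammer \cite{Ha}. Giering \cite{Gi} showed that three directions, chosen for a given body, distinguish it from all others. Gardner and McMullen \cite{GM} found the finite sets of directions which determine all convex bodies: some sets of four do, and no smaller set does. For two directions, Lorentz \cite{Lo} characterized the sets which are determined among measurable sets. Characterizing the convex bodies which are determined by two X-rays among convex bodies is an open problem \cite[Problem 1.1]{G}.

The closest result known to us is that of Vol\v ci\v c and Zamfirescu \cite{VZ}. They proved that most convex bodies, in the sense of Baire category for the Hausdorff metric, are determined by X-rays in two given directions. The classical examples of non-uniqueness (see \cite[Chapter 1]{G}) rely on a symmetry, or on exchanging pieces of the boundary around an inscribed polygon. Both facts suggest that non-uniqueness is exceptional. Our result shows that for smooth bodies, and in the sense of measure, it is not. We solve the local form of the characterization problem for every smooth body and almost every pair of directions. We do not treat the remaining null set of directions, and in the rational case we do not exclude distant bodies with the same X-rays.

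The circle map which we use was introduced by John \cite{Jo} for the Dirichlet problem for the wave equation; see also Arnold \cite{Ar}. Our method has two ingredients. The first is a study of bodies close to the disc, for the two coordinate directions. There a second formal solution branches off the given one, and we turn it into a true solution for a set of parameters of positive measure. Following Herman (see \cite{Bo}), we do this with Hamilton's inverse function theorem. The linearized equation is treated in the spirit of Levi and Moser \cite{LM}. The second ingredient is a renormalization, related to the one used for invariant circles of twist maps \cite{Mk}. When the rotation number is close to a fraction with even denominator, we glue neighborhoods of the four extreme points of the body into an annulus, on which the problem becomes one of the first kind.

Section~\ref{sec:prel} collects the tools and Section~\ref{sec:main} states the results. Sections~\ref{sec:chord} and~\ref{sec:rat} introduce chord maps and deal with the rational case. The two ingredients above occupy Sections~\ref{sec:model} and~\ref{sec:ren}, and they are combined in Section~\ref{sec:proof}. In Section~\ref{sec:points} we pass to point sources. Several technical proofs are placed in the appendices.

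\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

Smooth means $C^\infty$, and $\|\cdot\|_k$ is the $C^k$ norm. We write $\T=\R/2\pi\mathbb Z$, and $\cO$ for the space of smooth odd functions on $\T$. The rotation by $2\pi\rho$ has rotation number $\rho$. A convex body is a compact convex subset of $\R^2$ with nonempty interior. We call it an \emph{oval} if its boundary is smooth and has positive curvature.

\subsection{Circle maps}

We need three known facts about smooth orientation preserving diffeomorphisms of the circle.

\begin{theorem}\label{th:circle}
\begin{enumerate}
\item \cite{He79,Yo} A diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation.
\item \cite{He77} If the rotation number is not constant along a smooth one parameter family, then it is irrational for a set of parameters of positive measure.
\item \cite{Ma} Let $\rho(t)$ be the rotation number of $f+2\pi t$. If $\rho(0)$ is irrational, then $\limsup_{t\to0}(\rho(t)-\rho(0))/t\ge1$.
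\end{enumerate}
\end{theorem}

For an irrational $\rho\in(0,1)$ we denote by $a_k$ the digits of its continued fraction, and by $p_k/q_k$ the convergents.

\begin{definition}\label{def:good}
We say that $\rho$ is \emph{good} if it is Diophantine and there are a constant $M$ and a sequence of indices $n$ along which $q_n$ is even, $a_{n+1}\to\infty$ and $\sum_{k\le n}a_kq_k\le Mq_n$. We write $p/q$ for the convergents in this sequence.
\end{definition}

Note that $p$ is odd and $\rho-p/q=o(q^{-2})$. Cancellations similar to (\ref{eq:cot}) below were studied in \cite{SU}.

\begin{lemma}\label{lem:arith}
Almost every $\rho$ is good. If $\rho$ is good and $c>0$, then there is a constant $C$ with the following property. If $N\le q$ and the points $s_j=s_0+2\pi jp/q$, $0\le j<N$, are at distance at least $c/q$ from $0$ in $\T$, then
\begin{equation}\label{eq:cot}
\Big|\sum_{j<N}\cot(s_j/2)\Big|\le Cq .
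\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:arith}.
\end{proof}

\subsection{Inverse function theorem}

We use the terminology of \cite{Ham}. Recall from there that products, compositions and inversion of diffeomorphisms are smooth tame operations.

\begin{theorem}[{\cite[Theorem III.1.1.1]{Ham}}]\label{th:ham}
Let $P$ be a smooth tame map from an open subset $U$ of a tame Fr\'echet space to a tame Fr\'echet space. If $DP(h)$ is invertible for every $h\in U$, and $(h,g)\mapsto DP(h)^{-1}g$ is smooth tame, then $P$ is locally invertible.
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Definitions and setup}

We fix an oval $K$ and a smooth positive weight $w$ on an open convex set containing $K$. All bodies are taken inside this set. The \emph{X-ray} of a body $L$ in a given direction assigns to each line $\ell$ with this direction the integral of $w$ over $L\cap\ell$. The classical case is $w=1$.

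\begin{definition}
Given two directions, a \emph{twin} of $K$ is a convex body $L\ne K$ which has the same X-rays as $K$ in both of them. We say that $K$ is \emph{locally determined} if it is not a limit of its twins in the Hausdorff metric.
\end{definition}

For $i=1,2$ let $R_i:\partial K\to\partial K$ exchange the ends of the chords with the $i$-th direction. This is a smooth involution. It has two fixed points, which we call its \emph{folds}. We set
\[
T=R_2\circ R_1
\]
and denote by $\rho$ the rotation number of $T$.

\subsection{The main theorem}

\begin{theorem}[Main result]\label{th:main}
Let $K$ be an oval, and fix the first direction. For almost every second direction the following holds.
\begin{enumerate}
\item If $\rho$ is rational, then $K$ is locally determined.
\item If $\rho$ is irrational, then $K$ has a sequence of twins which are ovals and whose boundaries converge to $\partial K$ in $C^2$.
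\end{enumerate}
The second case occurs for a set of directions of positive measure.
\end{theorem}

For $w=1$ the problem is affinely invariant. For a disc, $T$ is the rotation by twice the angle between the directions. This gives the following.

\begin{corollary}
Let $w=1$, let $K$ be an ellipse and fix the first direction. For almost every second direction, infinitely many ovals have the same two X-rays as $K$.
\end{corollary}

By affine invariance we can also keep the directions fixed and vary the body.

\begin{corollary}
Let $w=1$ and consider X-rays in the two coordinate directions. For an oval $K$ let $K_t=\{(x,y+tx):(x,y)\in K\}$. For almost every $t$, the body $K_t$ is locally determined if and only if its rotation number is rational. For a set of $t$ of positive measure, $K_t$ has infinitely many twins.
\end{corollary}

\subsection{Comments and examples}

The next two examples show that neither ``locally'' nor ``almost every'' can simply be dropped. In both we take $w=1$.

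\begin{example}
Let $K$ be symmetric about the origin. For any two directions, the affine reflection which fixes one of them and reverses the other preserves both X-rays of $K$. Unless it also preserves $K$, it produces a twin, whatever the value of $\rho$.
\end{example}

\begin{example}
Take the coordinate directions. Let $h_n$ be nonzero smooth functions on the unit circle, odd under both coordinate reflections, whose supports in the first quadrant lie in disjoint arcs. If $h_n\to0$ fast enough, the radial functions $1+\sum\pm h_n$ define ovals with $\rho=1/2$. All choices of signs give the same X-rays, so none of these ovals is locally determined.
\end{example}

\section{Chord maps}\label{sec:chord}

We take the first direction to be vertical, and describe the two directions as the level lines of
\[
X_1=x,\qquad X_2=y+tx,\qquad t\in\R .
\]
Two bodies have the same $i$-th X-ray when $X_i$ pushes the measure $(1_L-1_K)\,w\,dx\,dy$ forward to zero.

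Let $s\in\T$ be a smooth parameter on $\partial K$. The direction of the chord from $s$ to $s'$ is a smooth function of $(s,s')$. Its derivative in $s'$ never vanishes, on the diagonal because the curvature is positive. Hence $R_2$ and $T$ depend smoothly on $t$, and
\begin{equation}\label{eq:mono}
\partial_tT\ne0\quad\text{everywhere.}
\end{equation}

We extend $s$ to coordinates $(s,I)$ near $\partial K=\{I=0\}$, with $I>0$ inside $K$, in which the weighted area form is $\omega=ds\wedge dI$. Below we drop the index $i$.

\begin{definition}
Let $s$ not be a fold. The \emph{chord map} $\cR$ takes a neighborhood of $(s,0)$ to a neighborhood of $(Rs,0)$. It moves each point along its level line of $X$, by a weighted length equal to the X-ray of $K$ on that line.
\end{definition}

Choose $Z$ with $\omega=dX\wedge dZ$. In the coordinates $(X,Z)$ the chord map is a translation on each line. It is therefore the unique extension of $R$ which preserves $X$ and $\omega$. Away from the folds, a body close to $K$ has the same X-ray as $K$ exactly when its boundary is invariant under $\cR$.

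\begin{lemma}\label{lem:chord}
Let $d$ be the distance from $s$ to the folds of $R$. There is $c_0>0$ such that for $|I|\le c_0d^2$
\[
\cR(s,I)=\big(R(s)+IR'(s)F(s)+I^2H_1(s,I),\ I/R'(s)+I^2H_2(s,I)\big),
\]
where $F=O(d^{-1})$, $H_1=O(d^{-3})$ and $H_2=O(d^{-2})$. Each derivative in $s$ or $t$ multiplies these bounds by at most $d^{-1}$, and each derivative in $I$ by at most $d^{-2}$. The bounds are locally uniform in $t$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:chord}.
\end{proof}

Suppose that $R'=-1$. Differentiating $X\circ\cR=X$ with respect to $I$ we obtain
\begin{equation}\label{eq:F}
F=\kappa-\kappa\circ R,\qquad \kappa=\frac{\partial_IX}{\partial_sX}\Big|_{I=0}.
\end{equation}
At a fold, $\partial_IX$ and $\partial_s^2X$ are nonzero and have the same sign. Thus $\kappa$ and $F$ have simple poles with \emph{positive} residues at the folds.

\section{Rational rotation numbers}\label{sec:rat}

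\begin{proposition}\label{prop:rat}
If $\rho$ is rational and all periodic points of $T$ are hyperbolic, then $K$ is locally determined.
\end{proposition}

\begin{proof}
Since $R_iTR_i=T^{-1}$, the finite set of periodic points is invariant under $R_1$ and $R_2$. It contains no fold, because a periodic fold would have multiplier one. Let $s_0$ have period $n$. The map $\Psi=(\cR_2\cR_1)^n$ is smooth near $(s_0,0)$ and preserves $\omega$, so this point is a saddle. Replacing $\Psi$ by its inverse if needed, we may assume that $\partial K$ is its local stable manifold. Fix a small box $V=\{|s-s_0|\le\delta,\ |I|\le\delta\}$.

Let $L$ have the same X-rays as $K$ and be sufficiently close to $K$. Then $\Psi(\partial L\cap V)\subset\partial L$. This image also lies in $V$, since $\partial L$ is close to $\partial K$ and $\Psi$ contracts $\partial K\cap V$. Forward orbits of points of $\partial L\cap V$ thus stay in $V$, which gives $\partial L\cap V\subset\partial K$. As $\partial L$ separates the two sides $I=\pm\delta$ of $V$, it contains the arc $\partial K\cap V$.

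If $\partial L$ contains an arc of $\partial K$, then $L$ and $K$ lie on the same side of it. Equality of the X-rays then shows that $\partial L$ contains the images of this arc under $R_1$ and $R_2$. The forward and backward iterates of a neighborhood of the periodic points cover $\partial K$. Hence $L=K$.
\end{proof}

\section{Twins near the disc}\label{sec:model}

In this section all X-rays are taken in the coordinate directions. A \emph{model} is a pair $(w,\eta)$, where $w$ is a smooth positive weight on $[-2,2]^2$ and $\eta$ is a smooth, $C^2$ small function on $\T$. It describes the oval, inscribed in $[-1,1]^2$, with boundary
\[
\Gamma(\eta)=\{(\cos s,\ \sin(s+\eta(s))):s\in\T\}.
\]

\begin{proposition}\label{prop:model}
Let $(w_{q,\mu},\eta_{q,\mu})$, $|\mu|\le\mu_0$, be a sequence of smooth families of models. Assume that as $q\to\infty$ it converges in $C^\infty$, jointly in all variables, to a family with $\eta_{\infty,\mu}\equiv-\mu$. Then for every $\varepsilon>0$ there is $c>0$ such that, for all large $q$, the set of $\mu$ for which $\Gamma(\eta_{q,\mu})$ has a smooth twin $\Gamma(\bar\eta)$ with $\|\bar\eta-\eta_{q,\mu}\|_2<\varepsilon$ has outer measure at least $c$.
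\end{proposition}

\subsection{The linearized equation}

For $s\in[0,\pi]$ let $m(s)$ and $n(s)$ be the X-rays on the lines $x=\cos s$ and $y=\cos s$. We extend them as odd functions. For $\Gamma(\eta)$ we have
\[
m(s)=\int_{\sin(-s+\eta(-s))}^{\sin(s+\eta(s))}w(\cos s,y)\,dy,
\]
and a similar formula for $n$, which involves the inverse of $\mathrm{id}+\eta$. So $m$ and $n$ are smooth. Computing the weighted area in two ways, we see that $(m,n)$ belongs to
\[
\cY=\Big\{(m,n)\in\cO^2:\int_\T(m-n)\sin s\,ds=0\Big\}.
\]

We look for twins on which the circle map is conjugate to a rotation. Let $z=(\alpha,\beta)\in\cO^2$ be $C^1$ small and let $\theta\in[\pi/4,3\pi/4]$. Put
\[
A=\mathrm{id}+\alpha,\quad B=\mathrm{id}+\beta,\quad u=\cos A,\quad v=\cos B .
\]
The curve $\sigma\mapsto(u(\sigma),v(\sigma-\theta))$ has X-rays $\cX(z,\theta,w)=(m,n)\in\cY$ given by
\begin{equation}\label{eq:X}
m(A(\sigma))=\int_{v(\sigma+\theta)}^{v(\sigma-\theta)}w(u(\sigma),y)\,dy,\qquad
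n(B(\sigma))=\int_{u(\sigma+\theta)}^{u(\sigma-\theta)}w(x,v(\sigma))\,dx .
\end{equation}
The map $\cX$ is smooth tame.

\begin{lemma}\label{lem:lin}
Assume that $|\sin k\theta|\ge\gamma k^{-2}$ for all $k\ge1$, where $0<\gamma<1$. Then $D_{(z,\theta)}\cX:\cO^2\times\R\to\cY$ has an inverse $V$. The map $(z,w,g)\mapsto\gamma^2Vg$ is smooth tame, and its tame estimates, as well as those of its derivatives, do not depend on $\theta$ and $\gamma$.
\end{lemma}

\begin{proof}
For a variation $(\dot\alpha,\dot\beta,\dot\theta)$ we set $\hat\alpha=\dot\alpha/A'$, $\hat\beta=\dot\beta/B'$ and
\begin{align}
\zeta(\sigma)&=\hat\beta(\sigma-\theta)-\hat\alpha(\sigma)-\dot\theta,\label{eq:zeta}\\
\xi(\sigma)&=w(u(\sigma),v(\sigma-\theta))\,u'(\sigma)\,v'(\sigma-\theta)\,\zeta(\sigma).\label{eq:xi}
\end{align}
The functions $u,v$ are even and $\hat\alpha,\hat\beta$ are odd. Differentiating (\ref{eq:X}) and multiplying by $u'$ and $v'$, we get
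\begin{equation}\label{eq:lin}
u'\cdot\dot m\circ A=\xi(\sigma)+\xi(-\sigma),\qquad
v'\cdot\dot n\circ B=\xi(\theta+\sigma)+\xi(\theta-\sigma).
\end{equation}

Let $(\dot m,\dot n)\in\cY$ be given. The left sides of (\ref{eq:lin}) are even. Write them as $\sum P_k\cos k\sigma$ and $\sum Q_k\cos k\sigma$. By the definition of $\cY$ we have $P_0=Q_0$. The unique solution of (\ref{eq:lin}) is
\[
\xi(\sigma)=\frac{P_0}2+\sum_{k\ge1}\frac{P_k\sin k(\theta-\sigma)+Q_k\sin k\sigma}{2\sin k\theta}.
\]
Since $u'$ and $v'$ vanish at $0$ and $\pi$, equations (\ref{eq:lin}) show that $\xi$ vanishes at $0,\pi,\theta,\theta+\pi$. These are exactly the zeros of $u'(\sigma)v'(\sigma-\theta)$, and they are simple. So (\ref{eq:xi}) determines a smooth function
$\zeta=\zeta_0+\sum_{k\ge1}(\zeta_k\cos k\sigma+\tilde\zeta_k\sin k\sigma)$.
Equation (\ref{eq:zeta}) then has a unique solution. In terms of sine coefficients it reads
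\[
\dot\theta=-\zeta_0,\qquad \hat\beta_k=-\zeta_k/\sin k\theta,\qquad \hat\alpha_k=\hat\beta_k\cos k\theta-\tilde\zeta_k .
\]
We have used products, compositions, one division by $\sin\sigma\sin(\sigma-\theta)$, and twice a Fourier multiplier bounded by $\gamma^{-1}k^2$. This gives the estimates.
\end{proof}

\subsection{Formal twins}

Let $\Phi_q(z,\theta,\mu)\in\cY$ be the difference between $\cX(z,\theta,w_{q,\mu})$ and the X-rays of the model $(w_{q,\mu},\eta_{q,\mu})$. The limit model itself corresponds to the solution $z=0$, $\theta=\pi/2+\mu$ of $\Phi_\infty=0$. There is a second, formal solution, in which $\theta$ moves the other way.

\begin{lemma}\label{lem:formal}
There is a smooth family $(z(\mu),\theta(\mu))$ with $z(0)=0$ and $\theta(\mu)=\pi/2-\mu+O(\mu^2)$, such that $\Phi_\infty(z(\mu),\theta(\mu),\mu)$ vanishes to infinite order at $\mu=0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:formal}.
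\end{proof}

\subsection{True twins}

\begin{proof}[Proof of Proposition \ref{prop:model}]
For a large integer $j$ let
\[
\cD_j=\{\theta\in[\pi/2-2/j,\ \pi/2-1/j]:\ |\sin k\theta|\ge j^{-2}k^{-2}\text{ for all }k\ge1\}.
\]
The excluded set has measure $O(j^{-2})$, so $\cD_j$ has positive measure. For $\theta\in\cD_j$ define $\mu_\theta$ by $\theta(\mu_\theta)=\theta$. It is comparable to $1/j$. Put $e_\theta=(z(\mu_\theta),\mu_\theta)$. Choose $q(j)$ so that for $q\ge q(j)$ the $q$-th family is within $e^{-j}$ of the limit in $C^j$.

\emph{Claim.} For every $N$ and all large $j$ the following holds. For all $q\ge q(j)$ and $\theta\in\cD_j$, the equation $\Phi_q(z,\theta,\mu)=0$ has a smooth solution with
\begin{equation}\label{eq:close}
\|(z,\mu)-e_\theta\|_N\le j^{-N}.
\end{equation}

It suffices to prove this along an arbitrary sequence of choices $q^{(j)}\ge q(j)$, $\theta_j\in\cD_j$. For $h\in\cO^2\times\R$ let $\Phi^{(j)}(h)$ be the value of $\Phi_{q^{(j)}}$ at $\theta=\theta_j$ and $(z,\mu)=e_{\theta_j}+h$. By Lemma~\ref{lem:formal}, every norm of $\Phi^{(j)}(0)$ decays faster than any power of $j$.

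We first invert $D\Phi^{(j)}$. Write $V=(V^z,V^\theta)$ for the inverse from Lemma~\ref{lem:lin}, whose bounds are now $O(j^4)$. Let $\lambda=V^\theta\partial_\mu\Phi_q$. Differentiating the relation of Lemma~\ref{lem:formal} in $\mu$ and applying $V^\theta$, we find that at $h=0$
\[
\lambda=-\theta'(\mu_{\theta_j})+o(1)=1+o(1).
\]
Hence $\lambda\ge1/2$ as long as $j$ is large and $\|h\|_r\le j^{-5}$, where $r$ is a fixed, sufficiently large integer. For such $h$ the inverse of $D\Phi^{(j)}(h)$ is
\[
g\mapsto\big(V^z(g-\dot\mu\,\partial_\mu\Phi_q),\ \dot\mu\big),\qquad \dot\mu=V^\theta g/\lambda .
\]

We now treat all large $j$ at once. Consider the sequences $(h_j)$ in $\cO^2\times\R$ for which all the norms $\sup_j(\|h_j\|_k+j^k\|h_j\|_0)$ are finite, and the corresponding sequences in $\cY$. Fourier coefficients identify these two spaces with spaces of rapidly decreasing double sequences, so they are tame. By interpolation, multiplication of the $j$-th term by a fixed power of $j$ is a tame operator. The maps $\Phi^{(j)}$ satisfy tame estimates uniformly in $j$, and the inverses of their derivatives do so up to powers of $j$. Therefore
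\[
P\big((h_j)\big)=\big(\Phi^{(j)}(h_j)-\Phi^{(j)}(0)\big)
\]
satisfies the assumptions of Theorem~\ref{th:ham} near zero. The sequence which equals $-\Phi^{(j)}(0)$ for $j\ge j_0$ and zero for $j<j_0$ tends to zero in every norm as $j_0\to\infty$. For large $j_0$ it is thus in the image of $P$. This proves the claim.

Next we estimate the measure. Fix a large $N$ and then a large $j$. Let $\cD\subset\cD_j$ have positive measure and diameter at most $j^{-N}$. Fix $q\ge q(j)$, and for each $\theta\in\cD$ choose a solution satisfying (\ref{eq:close}). The difference $\Delta=(\Delta z,\Delta\theta,\Delta\mu)$ of two such solutions satisfies $\|\Delta\|_N\le Cj^{-N}$. The Taylor formula, Lemma~\ref{lem:lin} and interpolation give
\[
\|\Delta z\|_0+|\Delta\theta|\le Cj^4\big(|\Delta\mu|+\|\Delta\|_r^2\big)
\le C'j^4\big(|\Delta\mu|+\|\Delta\|_0\|\Delta\|_{2r}\big).
\]
For $N\ge\max(5,2r)$ and large $j$ the last term can be absorbed, and we obtain $|\Delta\theta|\le C''j^4|\Delta\mu|$. The chosen values of $\mu$ therefore form a set of outer measure at least $|\cD|/(C''j^4)$. This bound does not depend on $q$.

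Each solution is a curve $\Gamma(\bar\eta)$, and both $\bar\eta$ and $\eta_{q,\mu}$ are $O(1/j)$ in $C^2$. They are different, since their mean values are $\mu+O(j^{-2})$ and $-\mu+O(j^{-2})$. Taking $j$ large in terms of $\varepsilon$ finishes the proof.
\end{proof}

\section{Renormalization}\label{sec:ren}

We return to the oval $K$. Let $G_\varepsilon$ be the set of $t$ for which $K$ has a twin that is an oval, with boundary within $\varepsilon$ of $\partial K$ in $C^2$. This set is a projection of a Borel subset of a Polish space, so it is measurable. In this section we prove the following.

\begin{proposition}\label{prop:ren}
If $\rho(t_0)$ is good, then $G_\varepsilon$ has positive upper density at $t_0$ for every $\varepsilon>0$.
\end{proposition}

By Theorem~\ref{th:circle} we can choose $s$ so that at $t_0$ the map $T$ is the rotation by $2\theta$, where $\theta=\pi\rho(t_0)$. A homeomorphism which conjugates an irrational rotation to its inverse is a reflection. So we may assume that at $t_0$
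\[
R_1(s)=-s,\qquad R_2(s)=2\theta-s .
\]
Let $p/q$ run through the sequence from Definition~\ref{def:good}. We set
\[
t=t_0+\mu/q^2,\qquad R_1^0(s)=-s,\qquad R_2^0(s)=2\pi p/q-s .
\]

\subsection{Chains}

\begin{definition}
A \emph{chain} is a sequence $s_0,\dots,s_N$, with $N\le2q$, obtained by applying $R_1^0$ and $R_2^0$ alternately. Let $D_j$ be $q$ times the distance from $s_j$ to the fixed points of the reflection applied to $s_j$. The chain is \emph{$c$-regular} if $D_j\ge c$ for all $j<N$.
\end{definition}

Near $s_j$ we use the coordinates $(S,J)=(-1)^j(q(s-s_j),\,q^2I)$. The \emph{chain map} is the composition of the chord maps along the chain, written in these coordinates.

\begin{lemma}\label{lem:chain}
For every $c\in(0,1)$ there is $\delta>0$ such that, for large $q$, the map of any $c$-regular chain is defined for $|S|\le c/2$ and $|J|,|\mu|\le\delta$. It is bounded in every $C^k$ as a function of $(S,J,\mu)$, uniformly in $q$ and in the chain. On $J=0$ it has the form $S\mapsto S+b\mu+o(1)$ in every $C^k$, with a constant $b$ depending on the chain.

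If $N=2q$ and the chain starts with $R_1^0$, then $|b|$ is bounded away from zero, and at $S=J=\mu=0$ the first component $S_N$ of the chain map satisfies
\begin{equation}\label{eq:twist}
\partial_JS_N=c_1\cot(qs_0/2)+c_2\tan(qs_0/2)+o(1),
\end{equation}
where $c_1,c_2>0$ do not depend on $q$ and $s_0$.
\end{lemma}

\begin{proof}
Let $k_j=F(s_j)/q$, where $F$ is the function (\ref{eq:F}) of the $j$-th step, taken at $t_0$. The folds lie within $O(q^{-2})$ of the fixed points of $R_i^0$. By Lemma~\ref{lem:chord}, for $|S|\le3c/4$ and small $J,\mu$ the $j$-th step is
\[
(S,J)\mapsto(S+k_jJ,\ J)+E_j(S,J,\mu),
\]
where, with $\epsilon_j=q^{-1}+D_j^{-2}$,
\[
\|E_j\|_k\le C_k\epsilon_j,\qquad |E_j|\le C\epsilon_j\,(|J|+|\mu|+o(1)).
\]
The points $s_j$ with even $j<N$ are $2\pi/q$-separated, and so are those with odd $j$. Hence $\sum\epsilon_j\le C$.

Each $F$ is a combination of the two functions $\cot((s-f)/2)$, where $f$ is a fold, and of a smooth function. The points with even $j$, and those with odd $j$, form orbit segments of the rotation by $2\pi p/q$. By Lemma~\ref{lem:arith} the partial sums $\Lambda_j=\sum_{i<j}k_i$ are bounded. In the coordinates $(S-\Lambda_jJ,\,J)$ the $j$-th step differs from the identity by a term with the same bounds as $E_j$. Since these bounds are summable, $S$ and $J$ change along the chain by at most $C(|J|+|\mu|)+o(1)$, and the composition is bounded in every $C^k$.

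On $J=0$ a step of the first kind is the identity. A step of the second kind is the translation by $\pm\mu\,\partial_tR_2(s_j)/q$, up to $o(1/q)$ in every $C^k$. This gives the form $S+b\mu+o(1)$. For $N=2q$ the constant $b$ is an average of values of $\partial_tT$, and we apply (\ref{eq:mono}).

Finally, $\partial_JS_N=\Lambda_{2q}+o(1)$. The cotangents in $F$ have positive coefficients. The smooth remainder is odd with respect to the reflection, so it has mean zero. Formula (\ref{eq:twist}) now follows from
\[
\frac1q\sum_{l=0}^{q-1}\cot\frac{s+2\pi l/q}2=\cot\frac{qs}2 .
\]
Indeed, $q$ is even and $p$ is odd, so the folds $0,\pi$ contribute multiples of $\cot(qs_0/2)$, while the folds $\theta,\theta+\pi$ contribute multiples of $\cot(-(qs_0+\pi p)/2)=\tan(qs_0/2)$.
\end{proof}

\subsection{Gluing}

We call the points $\pi l/q$ \emph{nodes}, even or odd according to $l$. The reflections $R_1^0,R_2^0$ generate a dihedral group of order $2q$. It permutes the $2q$ arcs between the nodes freely and transitively, so applying the reflections alternately arranges the arcs in a cycle.

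The fixed points $f_1,f_3$ of $R_1^0$ are even nodes, and the fixed points $f_2,f_4$ of $R_2^0$ are odd nodes. The reflections therefore join the $q$ even nodes in a path from $f_1$ to $f_3$, and the $q$ odd nodes in a path from $f_2$ to $f_4$. We call these the two \emph{long paths}.

Four steps of the cycle exchange the two arcs adjacent to some $f_i$. We call them \emph{fold steps}. As we go around the cycle, the even endpoint of the arc runs along its long path and back. So the fold steps at $f_1,f_3$ are opposite in the cycle, and the same holds for $f_2,f_4$. Hence the two kinds of fold steps alternate. They cut the cycle into four \emph{strands}, each with an even number of steps.

Let $U_i$ be a thin neighborhood of the arc $|s-f_i|<3\pi/(4q)$, with coordinates $(q(s-f_i),q^2I)$. We glue $U_1,\dots,U_4$ cyclically, using the chain maps along the strands. The result is an annulus $\Sigma=\Sigma_{q,\mu}$ around a circle $\Gamma^*$. It carries the area form $q^3\omega$.

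On $\Sigma$ we define $\cR_1^*$ to be $\cR_1$ in $U_1$ and $U_3$, away from the folds. Between $U_2$ and $U_4$ we define it as the chain map along the odd long path. The definitions agree on overlaps, because on each side of the nodes this path consists of a strand, a fold step and another strand. We define $\cR_2^*$ in the same way, with the roles of even and odd exchanged. Both maps preserve the area form and induce smooth involutions $R_1^*,R_2^*$ of $\Gamma^*$. The map $(\cR_2^*\cR_1^*)^2$ is the chain map of length $2q$.

By Lemma~\ref{lem:chain} we can pass to a subsequence along which all these maps converge in $C^\infty$ near $\Gamma^*$, for small $\mu$; for $\cR_i^*$ this is meant away from its folds. In $U_i$ let $\hat x_i$ be $\pm q^2$ times the difference between the relevant function $X_1$ or $X_2$ and its value at the fold, with the sign chosen so that $\hat x_i\ge0$ on $K$. By the Taylor formula, $\hat x_i$ converges in $C^\infty$ to a combination of $S^2$ and $J$ with positive coefficients.

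In the limit the gluing maps act on $\Gamma^*$ by translations. So $\Gamma^*$ has a length parameter $S$, in which $R_1^*$ and $R_2^*$ are reflections. For $\mu=0$ the length is $4\pi$, and the folds lie at $S=0,\pi,2\pi,3\pi$. Since $(R_2^*R_1^*)^2$ is the translation by $b\mu$, the rotation number $\rho^*$ of $R_2^*R_1^*$ is a smooth function of $\mu$ with
\begin{equation}\label{eq:rho}
\rho^*(0)=1/2,\qquad (\rho^*)'(0)\ne0 .
\end{equation}

\subsection{Reduction to a model}

\begin{lemma}\label{lem:coord}
For large $q$ and small $\mu$ there is an embedding $(X_1^*,X_2^*)$ of a neighborhood of $\Gamma^*$ in $\Sigma_{q,\mu}$, of size independent of $q$, into $\R^2$, with the following properties.
\begin{enumerate}
\item $X_i^*$ is invariant under $\cR_i^*$, and near the folds of $R_i^*$ it is a function of $X_i$.
\item The images of the area form and of $\Gamma^*$ define models which, after a change of the parameter $\mu$ independent of $q$, satisfy the assumptions of Proposition~\ref{prop:model}.
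\end{enumerate}
\end{lemma}

\begin{proof}
We first work on the limit annulus with $\mu=0$. Take a smooth function which equals $1-\hat x_1$ near $f_1$ and $\hat x_3-1$ near $f_3$, and whose restriction to $\Gamma^*$ has no other critical points. Let $X_1^*$ be the average of this function and its composition with $\cR_1^*$. Near $f_1$ and $f_3$ the averaging changes nothing, so $X_1^*$ is smooth. Its restriction to $\Gamma^*$ still has only two critical points. We define $X_2^*$ in the same way.

The differentials of $X_1^*$ and $X_2^*$ are independent at the four folds. We need to make them independent on all of $\Gamma^*$. Extend $S$ to area preserving coordinates near $\Gamma^*$, define $\kappa_i$ from $X_i^*$ as in (\ref{eq:F}), and put $\tau=\kappa_1-\kappa_2$. Away from the folds, independence means that $\tau\ne0$. The residues of $\kappa_i$ are positive, so near the folds $\tau$ has the sign of $\sin S$.

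Formula (\ref{eq:F}) used only the invariance of the function and of the area form, so it applies to $\cR_i^*$. We sum it over the four steps of $(\cR_2^*\cR_1^*)^2$. This map is the identity on $\Gamma^*$, and its shear coefficient does not depend on the choice of the area preserving extension of $S$. Comparing with (\ref{eq:twist}) we obtain
\[
4\bar\tau:=\tau-\tau\circ R_1^*-\tau\circ R_2^*+\tau\circ R_2^*\circ R_1^*=c_1\cot(S/2)+c_2\tan(S/2).
\]
Thus $\bar\tau$ has the sign of $\sin S$ everywhere. It is the part of $\tau$ which is odd under both reflections, so $\tau-\bar\tau=g_1+g_2$ with $g_i$ even under $R_i^*$.

Let $\chi$ be a cutoff function, even under both reflections, which vanishes near the folds and equals one outside the neighborhoods where we know the sign of $\tau$. We add to $X_i^*$ a function vanishing on $\Gamma^*$ and near the folds, and average again. In this way we can change $\kappa_i$ by any $R_i^*$-even function supported away from the folds. We change $\kappa_1$ by $-\chi g_1$ and $\kappa_2$ by $\chi g_2$. The new $\tau$ equals $(1-\chi)\tau+\chi\bar\tau$, which has no zeros.

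We copy the two functions to $\Sigma_{q,\mu}$ chart by chart, with a partition of unity. We keep the formulas in terms of $\hat x_i$ near the folds, and average once more. This gives property 1, together with $C^\infty$ convergence as $q\to\infty$.

In the limit, let $\sigma$ be the length parameter rescaled to period $2\pi$. Then $X_1^*|_{\Gamma^*}$ is an even function of $\sigma$ with two nondegenerate critical points and critical values $\pm1$. It is therefore the image of $\cos\sigma$ under a diffeomorphism of $\R$ which fixes $\pm1$ and depends smoothly on $\mu$. We compose $X_1^*$, for all $q$, with the inverse of this diffeomorphism, and treat $X_2^*$ in the same way. Changing the sign of $X_2^*$ if needed, we find that the limit curve is
\[
\sigma\mapsto(\cos\sigma,\ \cos(\sigma-\pi\rho^*(\mu))).
\]
It is embedded, so $(X_1^*,X_2^*)$ embeds a fixed neighborhood of $\Gamma^*$. By (\ref{eq:rho}) we can use $\pi\rho^*-\pi/2$ as the new parameter $\mu$, and then the limit curve is $\Gamma(-\mu)$. For finite $q$ both functions have nondegenerate extrema $\pm1$ on $\Gamma^*$. By the Morse lemma the image curve is $\Gamma(\eta_{q,\mu})$, with $\eta_{q,\mu}\to-\mu$ in $C^\infty$. The image of the area form gives a positive weight near the unit circle, which we extend with a fixed cutoff.
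\end{proof}

\subsection{Lifting the twins}

\begin{proof}[Proof of Proposition \ref{prop:ren}]
Let $\varepsilon'>0$ be small. By Lemma~\ref{lem:coord} and Proposition~\ref{prop:model} there is $c>0$ such that, for large $q$ in our subsequence and for a set of $\mu$ of outer measure at least $c$, the model has a twin within $\varepsilon'$ in $C^2$. Let $\Gamma'\subset\Sigma$ be the boundary of this twin.

The map $\cR_i^*$ preserves $X_i^*$ and the area form, and it extends $R_i^*$. So it is the chord map of the model, and $\Gamma'$ is invariant under it away from the folds. Near the folds of $R_i^*$ the function $X_i^*$ is a function of $X_i$. Hence on the short chords there $\Gamma'$ gives the same X-ray as $\partial K$ in the original plane.

We now define a curve near $\partial K$. Near each even node we take the image of $\Gamma'\cap U_1$ under the chain map along the even long path. Near each odd node we take the image of $\Gamma'\cap U_2$ along the odd long path. By the invariance of $\Gamma'$, the pieces obtained at $f_3$ and $f_4$ are $\Gamma'\cap U_3$ and $\Gamma'\cap U_4$. In the middle of each arc two pieces overlap. They agree there, because whole strands and fold steps preserve $\Gamma'$, so that both pieces equal the image of $\Gamma'$ along the strand containing this arc.

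We obtain a smooth closed curve $I=q^{-2}\xi(qs)$ with $\xi\ne0$. The chain maps preserve $J=0$ and are bounded in $C^3$, so $\|\xi\|_2\le C\varepsilon'$. The curve is therefore within $C\varepsilon'$ of $\partial K$ in $C^2$, and it bounds an oval $L\ne K$.

Any chord of $K$ in one of the two directions either joins neighborhoods of two consecutive nodes of a long path, or has both ends over the same $U_i$. In the first case the X-rays of $L$ and $K$ on its line agree by construction. In the second case they agree by the properties of $\Gamma'$ established above. The two bodies also have the same supporting lines at the folds. So $L$ is a twin of $K$.

For small $\varepsilon'$ it follows that $G_\varepsilon$ meets an interval of length $O(q^{-2})$ centered at $t_0$ in a set of measure at least a constant times $q^{-2}$. This holds for arbitrarily large $q$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

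\begin{proof}[Proof of Theorem \ref{th:main}]
By (\ref{eq:mono}), for each $n$ the set $\{(s,t):T^n(s)=s\}$ is a smooth curve. The critical points of its projection to $t$ are the periodic points with multiplier one. By the Sard theorem, for almost every $t$ all periodic points are hyperbolic. The first claim now follows from Proposition~\ref{prop:rat}.

Let $E$ be the set of $t$ for which $\rho(t)$ is irrational. We may assume that $\partial_tT>0$. Then $\rho$ is nondecreasing, and so it is differentiable almost everywhere. Near $t_0\in E$ we compare $T$ with the family $T|_{t_0}+c(t-t_0)$, for a small $c>0$. The third part of Theorem~\ref{th:circle} shows that $\rho'(t_0)>0$ whenever this derivative exists. For any Borel null set $\mathcal N$ we have $\int_{\rho^{-1}(\mathcal N)}\rho'\,dt=0$, so $E\cap\rho^{-1}(\mathcal N)$ is a null set. By Lemma~\ref{lem:arith}, $\rho(t_0)$ is good for almost every $t_0\in E$.

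By Proposition~\ref{prop:ren} the set $G_\varepsilon$ has positive upper density at almost every point of $E$. By the Lebesgue density theorem it has density zero at almost every point of its complement. Hence $E\setminus G_\varepsilon$ is a null set. Taking $\varepsilon=1/n$ gives the second claim.

The map $T$ has no fixed point, since no chord or tangent has both directions. So $\rho$ is never an integer. As the second direction approaches the first, $T$ tends to the identity. Thus $\rho$ is not constant, and $E$ has positive measure by the second part of Theorem~\ref{th:circle}.
\end{proof}

\section{Point sources}\label{sec:points}

The X-ray of a body from a point records the Euclidean lengths of its chords on the lines through this point. Falconer \cite{Fa} and Gardner \cite{G83} proved uniqueness theorems for two sources when the line through them meets the interior of the body; see also \cite{Vo} and \cite[Chapter 5]{G}. We consider the case where this line misses the body. The involutions $R_i$, the number $\rho$ and twins are defined as before.

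\begin{theorem}
Let $K$ be an oval and $\ell$ a line disjoint from $K$. Fix the first source on $\ell$. Then the conclusions of Theorem~\ref{th:main} hold, with the second source ranging over $\ell$ in place of the second direction.
\end{theorem}

\begin{proof}
Let $\ell=\{y=0\}$ and $K\subset\{y>0\}$. The projective map $(x,y)\mapsto(\tilde x,\tilde y)=(x/y,1/y)$ preserves the upper half plane, and takes convex bodies and ovals in it to convex bodies and ovals. It takes the lines through $(a,0)$ to the parallel lines $\tilde x-a\tilde y=\mathrm{const}$. On each line the original length element is a constant multiple of $|dy|=\tilde y^{-2}|d\tilde y|$. So point X-rays agree exactly when the parallel X-rays with the weight $w=\tilde y^{-2}$ agree, and Theorem~\ref{th:main} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

\begin{proof}
Almost every number is Diophantine. For the Lebesgue measure, the probability that a digit equals $a$, given all earlier digits, is comparable to $a^{-2}$; see \cite{Kh}. Let $M_n=q_n^{-1}\sum_{k\le n}a_kq_k$. Since $q_k/q_n\le2^{1-(n-k)/2}$, the expectation of $M_n^{1/2}$ is bounded. By the Fatou lemma $\liminf M_n<\infty$ almost surely.

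Suppose that $M_n\le M$. If $q_n$ is odd, one of the choices $a_{n+1}\in\{1,2\}$ makes $q_{n+1}$ even, and then $M_{n+1}\le M+2$. Fix an integer $a$. With conditional probability bounded below in terms of $a$, there is thus $n'\in\{n,n+1\}$ with $q_{n'}$ even, $M_{n'}\le M+2$ and $a_{n'+1}\ge a$. By the conditional Borel--Cantelli lemma this happens infinitely often, almost surely on the set where $M_n\le M$ infinitely often. Letting $M$ and $a$ run over the integers proves the first claim.

For (\ref{eq:cot}) we may assume that $N<q=q_n$, since each term is $O(q)$. The greedy algorithm gives $N=\sum_{k<n}b_kq_k$ with $b_k\le a_{k+1}$ and $\sum_{i\le k}b_iq_i<q_{k+1}$. We cut the orbit segment into $b_k$ blocks of length $q_k$, in the order of increasing $k$, and say that their points have level $k$. A point of level $k$ is \emph{exceptional} if its distance from $0$ is less than $1/q_{k+1}$.

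The function $\cot(s/2)$, replaced by zero for $|s|<1/q_{k+1}$, has mean zero and variation $O(q_{k+1})$. By the Denjoy--Koksma inequality \cite{He79}, its sum over a block of length $q_k$ is at most this variation. The points which are not exceptional thus contribute $O(\sum_{k<n}a_{k+1}q_{k+1})=O(Mq)$.

The points of level at most $k$ form a segment of length less than $q_{k+1}$, so they are $\pi/q_{k+1}$-separated. Each level therefore has at most one exceptional point. If level $k$ has one, then all points of lower level are at distance at least $2/q_{k+1}$ from $0$. So each exceptional point contributes $O(q_{k+1})$, where $k$ is the next level with an exceptional point, and the last one contributes $O(q)$. The total is $O(q)$.
\end{proof}

\section{Proof of Lemma \ref{lem:chord}}\label{app:chord}

\begin{proof}
Away from the folds $\cR$ is smooth, and the coefficient $1/R'$ comes from the preservation of $\omega$. Near a fold we measure $s$ from the fold, which depends smoothly on $t$. Up to a sign and an additive constant,
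\[
X=s^2e_1(s)+Ie_2(s,I),
\]
where $e_1,e_2$ are smooth and positive. Since $(X,Z)$ are coordinates, $\partial_sZ(0,0)\ne0$. Write $I=s^2\iota$. By the implicit function theorem, the level line of $(s,I)$ meets $\partial K$ at $s_+=s\,\varphi(s,\iota)$ and at $Rs_+$, where $\varphi$ is smooth and $\varphi(s,0)=1$. The image $(s',I')$ of $(s,I)$ is given by
\[
X(s',I')=X(s,I),\qquad Z(s',I')=Z(s,I)-Z(s_+,0)+Z(Rs_+,0).
\]
We substitute $(s',I')=(s\varphi_1,s^2\varphi_2)$, and divide the equations by $s^2$ and $s$. They become smooth in $(s,\iota,\varphi_1,\varphi_2,t)$. At $s=0$ they read
\[
e_1\varphi_1^2+e_2\varphi_2=e_1+e_2\iota,\qquad \varphi_1=1-2\varphi ,
\]
and this system is nondegenerate in $(\varphi_1,\varphi_2)$. Hence
\[
\cR(s,I)=\big(s\,\varphi_1(s,I/s^2),\ s^2\varphi_2(s,I/s^2)\big)
\]
with $\varphi_1,\varphi_2$ smooth, also in $t$. The Taylor formula in $\iota$ gives the expansion and the bounds.
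\end{proof}

\section{Proof of Lemma \ref{lem:formal}}\label{app:formal}

We split a function on $\T$ as $f=f_{++}+f_{+-}+f_{-+}+f_{--}$. The first sign is the parity under $s\mapsto-s$, and the second is the parity under $s\mapsto\pi-s$. Every function of type $++$ with mean zero is the derivative of a function of type $--$. Every function of type $--$ has the form $k\sin s\cos s$, with $k$ smooth and of type $++$.

\begin{proof}
We first construct a formal twin $\Gamma(\eta)$, where $\eta$ is a power series in $\mu$. Let $G_1(s)$ and $G_2(s)$ be the differences between the X-rays of $\Gamma(\eta)$ and $\Gamma(-\mu)$ on the lines $x=\cos s$ and $y=\sin s$, for the weight $w_{\infty,\mu}$. More precisely, they are the differences of $m(s)$ and of $n(\pi/2-s)$. Let $w_0(s)=w_{\infty,0}(\cos s,\sin s)$. The linear part of $G=(G_1,G_2)$ in $(\eta,\mu)$ is $\mathcal L(w_0(\eta+\mu))$, where
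\[
\mathcal L\psi=\big(2(\psi_{-+}+\psi_{--})\cos s,\ 2(\psi_{+-}+\psi_{--})\sin s\big).
\]
The kernel of $\mathcal L$ consists of the functions of type $++$. Put
\[
\Omega(G)=(G_1\sin s-G_2\cos s)_{++}.
\]
If $\Omega(G)=0$, then $G=\mathcal L\psi$ for the smooth function $\psi$ given by
\[
\psi_{-+}=\frac{(G_1)_{--}}{2\cos s},\qquad
\psi_{+-}=\frac{(G_2)_{--}}{2\sin s},\qquad
\psi_{--}=\frac{(G_1)_{-+}}{2\cos s}=\frac{(G_2)_{+-}}{2\sin s}.
\]

Let $W(s,s')=w_{\infty,\mu}(\cos s,\sin s')\sin s\cos s'$. For $g$ of type $++$, integration over the region between the two curves gives
\[
\int_\T g\,\Omega(G)\,ds=2\int_\T\int_{-\mu}^{\eta(s)}\big(g(s)-g(s+y)\big)W(s,s+y)\,dy\,ds .
\]
Hence $\Omega(G)$ has mean zero and, up to terms of order three in $(\eta,\mu)$,
\begin{equation}\label{eq:Omega}
\Omega(G)=\partial_s\big[\big(w_0(\eta^2-\mu^2)\big)_{++}\sin s\cos s\big].
\end{equation}

We start with $\eta=\mu\eta_1$, where
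\[
\eta_1=-1+\frac h{w_0},\qquad h=\frac2{(1/w_0)_{++}} .
\]
Then $w_0(\eta_1+1)=h$ lies in the kernel of $\mathcal L$, and
\[
\big(w_0(\eta_1^2-1)\big)_{++}=-2h+h^2(1/w_0)_{++}=0,\qquad (\eta_1)_{++}=1 .
\]
So $G=O(\mu^{N+1})$ and $\Omega(G)=O(\mu^{N+2})$ hold for $N=1$.

Assume that they hold for some $N\ge1$. The coefficient of $\mu^{N+1}$ in $G$ is annihilated by $\Omega$, so it equals $-\mathcal L\psi$ for some $\psi$. We add $\mu^{N+1}(\psi+k)/w_0$ to $\eta$, with $k$ of type $++$. Then $G=O(\mu^{N+2})$. By (\ref{eq:Omega}), the contribution of $k$ to the coefficient of $\mu^{N+2}$ in $\Omega(G)$ is $2\partial_s[k\sin s\cos s]$. We can thus choose $k$ so that $\Omega(G)=O(\mu^{N+3})$. By induction we obtain a formal series $\eta$ with $G=0$.

It remains to parameterize $\Gamma(\eta)$ as in Section~\ref{sec:model}. Let $\nu=\pi/2-\theta$ and $\tilde\beta=\beta(\cdot-\pi/2)$, which is odd under $s\mapsto\pi-s$. We need to solve
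\begin{equation}\label{eq:conj}
\nu+\tilde\beta(\sigma+\nu)-\alpha(\sigma)-\eta(\sigma+\alpha(\sigma))=0 .
\end{equation}
Any function whose $++$ part is constant can be written as $\nu+\tilde\beta-\alpha$. Since $(\eta_1)_{++}=1$, equation (\ref{eq:conj}) can be solved to first order, with $\nu=\mu$.

Assume that its left side is $O(\mu^{N+1})$. We add $\mu^Nk$, with $k$ of type $--$, to both $\alpha$ and $\tilde\beta$. The left side remains $O(\mu^{N+1})$, and its leading coefficient changes by $k'-\eta_1'k$. The $++$ part of this change is $k'$, because $(\eta_1)_{++}$ is constant. So we can make the $++$ part of the leading coefficient constant, and then remove this coefficient by corrections of order $\mu^{N+1}$ to $\nu$, $\alpha$ and $\tilde\beta$.

This gives a formal solution of (\ref{eq:conj}). By the Borel lemma it is the Taylor series of a smooth family with the required parities.
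\end{proof}

\end{document}
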